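\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Odd Chern characters of Hilbert schemes]{Odd Chern character numbers of Hilbert schemes of points\\ (with applications to generalized Kummer varieties)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
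Wang and Zhou recently showed that the odd Chern character numbers of the Hilbert schemes of points of a surface are governed by a universal quadratic form. They left its evaluation, and with it its positivity, as a conjecture. We compute this form in closed terms and prove that it is positive definite: it is congruent to the Hilbert matrix.

More generally, we express every Chern number of the Hilbert scheme through those involving only even Chern characters and the Chern numbers of the generalized Kummer varieties. The proof uses universal formulas on disconnected surfaces to move the canonical class out of the integrand, after which the calculation takes place on an abelian surface. As an application, we reduce the positivity question of Ellingsrud, G\"ottsche and Lehn to its even part and to the positivity question for generalized Kummer varieties.
\end{abstract}

\maketitle

\section{Introduction}

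\subsection{Hilbert schemes of points}

Let $S$ be a smooth projective surface over $\CC$, not necessarily connected, and let $S^{[n]}$ be its Hilbert scheme of $n$ points. It is smooth and projective of dimension $2n$. Cohomology is taken with rational coefficients, and a class in $H^{2d}$ is said to have degree $d$. We write $c_1, c_2$ for the Chern classes of $S$ and put
\[K^2=\int_S c_1^2,\qquad e=\int_S c_2,\qquad \ch_k=\ch_k\big(TS^{[n]}\big).\]

The Chern numbers of all the $S^{[n]}$ are encoded in the partition function
\[Z_S(q;x)=\sum_{n\geq 0}q^n\int_{S^{[n]}}\exp\Big(\sum_{k\geq 1}x_k\,\ch_k\Big).\]
By a theorem of Ellingsrud, G\"ottsche and Lehn \cite{egl}, there are series $\mathsf A$ and $\mathsf B$, independent of $S$, such that
\begin{equation}\label{eq:egl}
\log Z_S=K^2\,\mathsf A+e\,\mathsf B.
\end{equation}
We denote by $Z_S^{\mathrm{odd}}$ the series obtained by setting $x_k=0$ for all even $k$, and by $Z_S^{\mathrm{ev}}$ the one obtained by setting $x_k=0$ for all odd $k$.

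\subsection{The odd partition function}

Wang and Zhou proved in \cite[Theorem 1.4]{wz} that $\log Z^{\mathrm{odd}}_S$ is a quadratic form:
\begin{equation}\label{eq:gauss}
Z_S^{\mathrm{odd}}=\exp\Big(\frac{K^2}{2}\sum_{i,j\geq 0}b_{ij}\,x_{2i+1}x_{2j+1}\,q^{i+j+1}\Big).
\end{equation}
The universal constants $b_{ij}$, called $B_{i+1,j+1}$ there, are defined by
\[\int_{S^{[i+j+1]}}\ch_{2i+1}\,\ch_{2j+1}=b_{ij}\,K^2.\]
Their argument does not determine these constants. They conjecture a closed formula for \eqref{eq:gauss} and observe that it would make the quadratic form positive \cite[Conjecture 2]{wz}. Our first result evaluates the constants and proves the positivity.

\begin{theorem}\label{main}
For all $i,j\geq 0$ we have
\begin{align}
b_{ij}&=\frac{(-1)^{i+j}}{(i!\,j!)^2}\sum_{a=0}^i\sum_{b=0}^j\binom{i}{a}^2\binom{j}{b}^2\frac{1}{a+b+1}\label{eq:hilbert}\\
&=\frac{(-1)^{i+j}}{(2i+1)!\,(2j+1)!}\sum_{l=0}^{\min(i,j)}(2l+1)\binom{2i+1}{i-l}^2\binom{2j+1}{j-l}^2.\label{eq:squares}
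\end{align}
The matrix $(b_{ij})_{0\leq i,j\leq N}$ is positive definite for every $N$, and
\[Z_S^{\mathrm{odd}}=\exp\Bigg(\frac{qK^2}{2}\sum_{l\geq 0}(2l+1)\bigg(\sum_{i\geq l}\binom{2i+1}{i-l}^2\frac{(-q)^i\,x_{2i+1}}{(2i+1)!}\bigg)^{\!2}\Bigg).\]
\end{theorem}

The first values are
\[b_{00}=1,\quad b_{01}=-\frac32,\quad b_{02}=\frac56,\quad b_{11}=\frac73,\quad b_{12}=-\frac{65}{48},\quad b_{22}=\frac{33}{40}.\]

\begin{remark}
We derive \eqref{eq:hilbert} and \eqref{eq:squares} directly and have not compared them term by term with the expression proposed in \cite[Conjecture 2]{wz}. Given theorem \ref{main}, that comparison is an identity between explicit rational numbers.
\end{remark}

Positive definiteness has a consequence for the cohomology ring.

\begin{corollary}\label{cor:free}
Suppose that $K^2\neq 0$. The intersection form of $S^{[n]}$ is definite on the span of the monomials of degree $n$ in $\ch_1,\ch_3,\ch_5,\ldots$, and these classes satisfy no polynomial relation of degree at most $n$.
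\end{corollary}

\subsection{Generalized Kummer varieties}

Let $A$ be an abelian surface and let $K_n\subseteq A^{[n]}$ be the fiber over $0$ of the summation map $A^{[n]}\to A$. This is the generalized Kummer variety of dimension $2n-2$ \cite{beauville}; for $n=1$ it is a point. We put
\[V_n=TK_n\oplus \OO^{\oplus 2}.\]
Thus $\ch_0(V_n)=2n$, and $\ch_k(V_n)=\ch_k(TK_n)$ for $k>0$. The odd Chern classes and odd Chern characters of $V_n$ vanish, because $K_n$ is holomorphic symplectic.

In \cite[Section 5.3]{wz} the problem is raised of treating odd and even Chern characters together. It is shown there \cite[Theorem 1.2]{wz} that $\log Z_S$ has degree at most two in the odd variables. We identify the entire dependence on those variables.

\begin{theorem}\label{kummer}
For every smooth projective surface $S$,
\[\log\frac{Z_S}{Z_S^{\mathrm{ev}}}=\frac{K^2}{8}\sum_{n\geq 1}\frac{q^n}{n^4}\int_{K_n}\Big(\sum_{i\geq 0}x_{2i+1}\ch_{2i}(V_n)\Big)^2\exp\Big(\sum_{j\geq 1}x_{2j}\ch_{2j}(V_n)\Big).\]
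\end{theorem}

The coefficient of $x_1^2$ in this identity is essentially Nieper-Wi\ss kirchen's formula for the genera of $K_n$ in terms of Hilbert schemes \cite{nieper}. Setting the even variables to zero recovers \eqref{eq:gauss} and gives
\begin{equation}\label{eq:bkummer}
b_{ij}=\frac{1}{4n^4}\int_{K_n}\ch_{2i}(V_n)\,\ch_{2j}(V_n),\qquad n=i+j+1.
\end{equation}
For $i,j>0$, the value of the integral in \eqref{eq:bkummer} is recorded without a detailed proof by Oberdieck, Song and Voisin, in a remark at the end of \cite[Section 3]{osv}. It agrees with \eqref{eq:squares}. We prove it in section \ref{sec:abelian} by their method.

\subsection{Positivity of Chern numbers}

Let $\lambda$ be a partition of $2n$. By \eqref{eq:egl} there is a unique polynomial $P_\lambda$ such that
\[\int_{S^{[n]}}\prod_j c_{\lambda_j}\big(TS^{[n]}\big)=P_\lambda(K^2,e)\]
for all $S$. The computations in low dimension in \cite{egl} and \cite{nieper} led to two questions; see also \cite[Section 4]{osv}.

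\begin{question}\label{q:egl}
Do all the polynomials $P_\lambda$ have nonnegative coefficients?
\end{question}

\begin{question}\label{q:kummer}
Are all the Chern numbers $\int_{K_n}c_{k_1}(TK_n)\cdots c_{k_m}(TK_n)$ nonnegative?
\end{question}

We do not answer either question. We show that the second is exactly the part of the first that involves odd Chern classes.

\begin{theorem}\label{reduction}
Let $m\geq 2$ and let $k_1,\ldots,k_m\geq 0$ be even integers with sum $2n-2$. For $\lambda=(k_1+1,k_2+1,k_3,\ldots,k_m)$, the linear part of $P_\lambda$ is
\[K^2\cdot\frac{(2n-k_1)(2n-k_2)}{4n^4}\int_{K_n}c_{k_1}(TK_n)\cdots c_{k_m}(TK_n).\]
Moreover, question \ref{q:egl} has a positive answer if and only if both of the following hold:
\begin{enumerate}
\item[(i)] it has a positive answer for partitions with only even parts;
\item[(ii)] question \ref{q:kummer} has a positive answer.
\end{enumerate}
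\end{theorem}

For example, the K3 surface $K_2$ has $\int c_2(TK_2)=24$. The linear parts of $P_{(2,1,1)}$ and $P_{(3,1)}$ are therefore $6K^2$ and $3K^2$.

\subsection{Plan of the paper}

In section \ref{sec:universal} we write both the odd and the even Chern characters in terms of a single family of descendents $\theta_k(\gamma)$. We then show that their connected integrals depend on the insertions $\gamma$ only through their product. This is what allows us to exchange two copies of $c_1$ for a point class. In section \ref{sec:kummer} we evaluate the resulting constants on an abelian surface and prove theorems \ref{kummer} and \ref{reduction}. Section \ref{sec:abelian} computes the constants with two insertions by Nakajima operators, which gives theorem \ref{main} and corollary \ref{cor:free}. The proofs do not use the results of \cite{wz}.

\section{Descendents and universal formulas}\label{sec:universal}

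\subsection{Descendents of the tangent bundle}

Let $\Sigma_n\subseteq S^{[n]}\times S$ be the universal subscheme and $\I_n$ its ideal sheaf. Let $\pi$ be the projection to $S^{[n]}$. Pullbacks from $S$ are left implicit, and $\alpha\mapsto\alpha^\vee$ denotes the ring involution acting by $(-1)^d$ in degree $d$. We factor the Todd class as
\[\td(S)=e^{c_1/2}\,\widehat A(S),\qquad \widehat A(S)=1-\frac{c_1^2-2c_2}{24},\]
and set
\[\Theta=\big(1-\ch(\I_n)^\vee\,\ch(\I_n)\big)\,\widehat A(S)\in H^\ast(S^{[n]}\times S).\]
Since $\Theta^\vee=\Theta$, the component $\Theta_d$ of degree $d$ vanishes for odd $d$. Since $\ch(\I_n)=1-[\Sigma_n]+\cdots$, we have $\Theta_0=0$ and $\Theta_2=2[\Sigma_n]$.

\begin{definition}
For an even integer $k\geq 0$ and a class $\gamma\in H^{2\ast}(S)$, let
\[\theta_k(\gamma)=\pi_\ast\big(\Theta_{k+2}\cdot\gamma\big)\in H^{2\ast}(S^{[n]}).\]
We also put $\theta_{-2}=0$.
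\end{definition}

If $\gamma$ has degree $d$, then $\theta_k(\gamma)$ has degree $k+d$. Note that $\theta_0(1)=2n$.

\begin{lemma}\label{lem:tangent}
For every even $k\geq 0$,
\[\ch_k=\theta_k(1)+\frac18\,\theta_{k-2}(c_1^2)\qquad\text{and}\qquad \ch_{k+1}=\frac12\,\theta_k(c_1).\]
\end{lemma}

\begin{proof}
By \cite[Proposition 2.2]{egl}, the class of $TS^{[n]}$ in $K$-theory is $R\pi_\ast(\OO-\I_n^\vee\otimes\I_n)$, where the dual and the tensor product are derived. Grothendieck--Riemann--Roch gives
\[\ch\big(TS^{[n]}\big)=\pi_\ast\Big(\Theta\cdot\Big(1+\frac{c_1}{2}+\frac{c_1^2}{8}\Big)\Big).\]
Now take the components of degrees $k$ and $k+1$.
\end{proof}

For a polynomial $D$ in the descendents we write
\[\langle D\rangle^S=\sum_{n\geq 0}q^n\int_{S^{[n]}}D.\]
In particular $\langle 1\rangle^S=1$.

\begin{definition}
Let $D_1,\ldots,D_m$, with $m\geq 1$, be linear combinations of descendents. Their connected bracket $\langle D_1,\ldots,D_m\rangle^S_\circ$ is the coefficient of $t_1\cdots t_m$ in
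\[\log\big\langle\exp(t_1D_1+\cdots+t_mD_m)\big\rangle^S.\]
\end{definition}

The connected bracket is multilinear. It is related to the ordinary bracket by
\begin{equation}\label{eq:cumulant}
\langle D_1\cdots D_m\rangle^S=\sum_{\Pi}\ \prod_{J\in\Pi}\big\langle (D_j)_{j\in J}\big\rangle^S_\circ,
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\ldots,m\}$. Inserting $\exp(t\,\theta_0(1))$ amounts to replacing $q$ by $e^{2t}q$, so
\begin{equation}\label{eq:dilaton}
\langle\theta_0(1),D_1,\ldots,D_m\rangle^S_\circ=2q\frac{d}{dq}\langle D_1,\ldots,D_m\rangle^S_\circ.
\end{equation}
If the $D_j$ are homogeneous, the coefficient of $q^n$ in either bracket vanishes unless their degrees add up to $2n$.

\subsection{Disconnected surfaces}

\begin{lemma}\label{lem:additive}
Let $S=S'\sqcup S''$, and let $\gamma_j'$ and $\gamma_j''$ be the restrictions of $\gamma_j$ to the two parts. Then
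\[\big\langle(\theta_{k_j}(\gamma_j))_j\big\rangle^S_\circ=\big\langle(\theta_{k_j}(\gamma'_j))_j\big\rangle^{S'}_\circ+\big\langle(\theta_{k_j}(\gamma''_j))_j\big\rangle^{S''}_\circ.\]
\end{lemma}

\begin{proof}
The Hilbert scheme $S^{[n]}$ is the disjoint union of the products $M=S'^{[a]}\times S''^{[b]}$ with $a+b=n$. On $M\times S'$ the universal ideal sheaf is pulled back from $S'^{[a]}\times S'$, and likewise for $S''$. Therefore
\[\theta_k(\gamma)|_M=\theta_k(\gamma')\otimes 1+1\otimes\theta_k(\gamma'').\]
It follows that $\langle\exp\sum_jt_j\theta_{k_j}(\gamma_j)\rangle^S$ is the product of the corresponding series for $S'$ and $S''$. Taking logarithms proves the lemma.
\end{proof}

\subsection{Universal formulas}

Given $\gamma_1,\ldots,\gamma_m\in H^{2\ast}(S)$, consider the numbers
\[v_{J,a,b}=\int_S c_1^a\,c_2^b\prod_{j\in J}\gamma_j,\qquad J\subseteq\{1,\ldots,m\},\quad a+2b\leq 2.\]
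Call a monomial in the symbols $v_{J,a,b}$ \emph{admissible} if the nonempty sets $J$ occurring in it, listed with multiplicity, form a partition of $\{1,\ldots,m\}$.

The next statement comes from the recursion of \cite[Section 3]{egl}. Its multilinear form, for the descendents of $\OO_{\Sigma_n}$ on a possibly disconnected surface, is used in \cite[Section 3.2]{moreira}. We recall the argument to show that it covers the classes $\theta_k(\gamma)$, with no assumption on $H^1(S)$.

\begin{proposition}\label{prop:egl}
Fix $n$ and $k_1,\ldots,k_m$. There is a rational linear combination of admissible monomials, independent of $S$ and of the $\gamma_j$, whose value is
\[\int_{S^{[n]}}\theta_{k_1}(\gamma_1)\cdots\theta_{k_m}(\gamma_m).\]
\end{proposition}

\begin{proof}
Call a class on $S^{[r]}\times S^s$ \emph{standard} if it is a fixed polynomial in the Chern classes of the pullbacks of $\I_r$, of $TS$, and of the structure sheaves of the diagonals $\Delta_{ij}\subseteq S^s$. The integral in question equals $\int_{S^{[n]}\times S^m}f\cdot\Gamma$, where $f$ is standard and $\Gamma=\gamma_1\times\cdots\times\gamma_m$.

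Let $S^{[r,r+1]}=\PP(\I_r)$ be the nested Hilbert scheme, with its tautological line bundle $\mathcal L$ and its maps
\[\sigma\colon S^{[r,r+1]}\to S^{[r]}\times S,\qquad \psi\colon S^{[r,r+1]}\to S^{[r+1]}.\]
We use three facts from \cite[Sections 1 and 2]{egl}, none of which requires $S$ to be connected:
\begin{itemize}
\item the map $\psi$ is generically finite of degree $r+1$;
\item on $S^{[r,r+1]}\times S$ we have $\I_{r+1}=\I_r-\mathcal L\otimes\OO_\Delta$ in $K$-theory, with the evident pullbacks;
\item each class $\sigma_\ast\big(c_1(\mathcal L)^i\big)$ is a fixed polynomial in the Chern classes of $\I_r$.
\end{itemize}
Pulling back by $\psi$ and pushing forward by $\sigma$ thus turns a standard class on $S^{[r+1]}\times S^s$ into a standard class on $S^{[r]}\times S^{s+1}$. By the projection formula, the factor $\Gamma$ is carried along unchanged. After $n$ steps the integral becomes $\int_{S^{m+n}}g\cdot\Gamma$, with $g$ standard and independent of the $\gamma_j$.

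Since $\ch(\OO_\Delta)=[\Delta]\,\td(S)^{-1}$, the class $g$ is a polynomial in the $[\Delta_{ij}]$ and the Chern classes of the factors. A monomial of $g$ defines a graph on the $m+n$ factors, with one edge for each diagonal. Its integral against $\Gamma$ is a product over the connected components of this graph. By the relation $[\Delta]^2=c_2\,[\Delta]$, each component contributes either zero or one number $v_{J,a,b}$, where $J$ is the set of original factors lying in that component.
\end{proof}

\begin{proposition}\label{prop:connected}
For each $n\geq 1$ and each tuple $\mathbf k=(k_1,\ldots,k_m)$ of nonnegative even integers, there is a rational number $F_n(\mathbf k)$ with the following property. Let $S$ be any smooth projective surface, and let $\gamma_1,\ldots,\gamma_m$ be homogeneous classes whose degrees add up to $d\geq 1$. Then
\[\big\langle\theta_{k_1}(\gamma_1),\ldots,\theta_{k_m}(\gamma_m)\big\rangle^S_\circ=\Big(\int_S\gamma_1\cdots\gamma_m\Big)\sum_{n\geq 1}F_n(\mathbf k)\,q^n.\]
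If $c_1=c_2=0$, this holds for $d=0$ as well. Moreover $F_n(\mathbf k)=0$ unless $\sum_jk_j=2n-2$.
\end{proposition}

\begin{proof}
There is no constant term in $q$, because $\Theta=0$ when $n=0$. Fix $n\geq 1$. By \eqref{eq:cumulant}, proposition \ref{prop:egl} and induction on $m$, the coefficient of $q^n$ in the connected bracket is $Q(v)$, where $Q$ is a universal linear combination of admissible monomials.

Replace $S$ by $N$ disjoint copies of itself, each carrying the classes $\gamma_j$. This multiplies every $v_{J,a,b}$ by $N$. By lemma \ref{lem:additive} it also multiplies the connected bracket by $N$. Hence $Q(Nv)=NQ(v)$ for all $N\geq 1$. Comparing the coefficients of $N$ shows that $Q(v)$ equals the value of the linear part of $Q$. An admissible linear monomial has $J=\{1,\ldots,m\}$, so
\[Q(v)=\int_S\gamma_1\cdots\gamma_m\,\big(F+F'c_1+F''c_1^2+F'''c_2\big)\]
with four universal constants. Define $F_n(\mathbf k)=F$.

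If $d\geq 2$, or if $c_1=c_2=0$, only the first term contributes. If $d=1$, the descendents have odd total degree, so both sides of the asserted identity vanish. For the last claim, take $\gamma_1$ to be a point class and the other $\gamma_j$ to be $1$, and count degrees.
\end{proof}

\section{Reduction to generalized Kummer varieties}\label{sec:kummer}

\subsection{The universal constants}

\begin{proposition}\label{prop:constants}
We have
\[F_n(k_1,\ldots,k_m)=\frac1{n^4}\int_{K_n}\ch_{k_1}(V_n)\cdots\ch_{k_m}(V_n).\]
\end{proposition}

\begin{proof}
Both sides vanish unless $\sum_jk_j=2n-2$, so we assume this. Equation \eqref{eq:dilaton} and proposition \ref{prop:connected} give
\[F_n(0,k_1,\ldots,k_m)=2n\,F_n(k_1,\ldots,k_m).\]

Let $\pt$ be the point class of the abelian surface $A$. By lemma \ref{lem:tangent}, $\theta_k(1)=\ch_k$ on $A^{[n]}$. By proposition \ref{prop:connected}, a connected bracket on $A$ vanishes when all its insertions equal $1$. So when we expand $\langle\theta_0(\pt)\prod_j\theta_{k_j}(1)\rangle^A$ by \eqref{eq:cumulant}, only the partition with a single block contributes. This yields
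\begin{equation}\label{eq:point}
\int_{A^{[n]}}\theta_0(\pt)\prod_j\ch_{k_j}=2n\,F_n(k_1,\ldots,k_m).
\end{equation}

The translation map
\[\nu\colon A\times K_n\to A^{[n]},\qquad (a,\xi)\mapsto\xi+a,\]
is the base change of multiplication by $n$ on $A$ along the summation map. It is therefore \'etale of degree $n^4$, and $\nu^\ast TA^{[n]}$ is the pullback of $V_n$. Consequently
\[\nu^\ast\prod_j\ch_{k_j}=\Big(\int_{K_n}\prod_j\ch_{k_j}(V_n)\Big)\,\big[A\times\{\xi\}\big]\]
for any $\xi\in K_n$. Over $A\times\{\xi\}$, the cycle of the universal subscheme is a sum of $n$ graphs of translations. Hence $\theta_0(\pt)=2\pi_\ast([\Sigma_n]\,\pt)$ has degree $2n$ on $A\times\{\xi\}$. The left side of \eqref{eq:point} is thus $2n\cdot n^{-4}\int_{K_n}\prod_j\ch_{k_j}(V_n)$.
\end{proof}

\subsection{Proof of theorem \ref{kummer}}

By the definition of the connected bracket,
\[\log Z_S=\sum_{m\geq 1}\frac1{m!}\sum_{r_1,\ldots,r_m\geq 1}x_{r_1}\cdots x_{r_m}\,\langle\ch_{r_1},\ldots,\ch_{r_m}\rangle^S_\circ.\]
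The terms in which every $r_j$ is even add up to $\log Z_S^{\mathrm{ev}}$.

Consider a term with exactly $s\geq 1$ odd indices, and expand it by lemma \ref{lem:tangent}. In each resulting summand, the product of the insertions is $c_1^{s+2t}$, where $t$ is the number of factors of the form $\theta_{k-2}(c_1^2)$. By proposition \ref{prop:connected}, the summand vanishes unless $s=2$ and $t=0$. For even $k_1,\ldots,k_m$ we are left with
\[\langle\ch_{k_1+1},\ch_{k_2+1},\ch_{k_3},\ldots,\ch_{k_m}\rangle^S_\circ=\frac{K^2}{4}\sum_{n\geq 1}F_n(k_1,\ldots,k_m)\,q^n.\]
The two odd indices can be placed in $\binom m2$ ways, and $\binom m2/m!=1/\big(2\,(m-2)!\big)$. Substituting proposition \ref{prop:constants} and summing over $m$ gives the theorem.\qed

\subsection{Proof of theorem \ref{reduction}}

Write $c_y(E)=\sum_ky^kc_k(E)$, and make the substitution
\[x_k=(-1)^{k-1}(k-1)!\,\big(y_1^k+\cdots+y_m^k\big).\]
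Then $\exp\big(\sum_kx_k\ch_k(E)\big)=\prod_jc_{y_j}(E)$ for every bundle $E$. The coefficient of $q^ny_1^{\lambda_1}\cdots y_m^{\lambda_m}$ in $Z_S$ is therefore $P_\lambda(K^2,e)$. By \eqref{eq:egl}, the same coefficient of $K^2\mathsf A+e\mathsf B$ is the linear part of $P_\lambda$.

Put $\delta_j=y_j\big(2n-y_j\,\partial/\partial y_j\big)$. Since $V_n$ has rank $2n$ and no odd Chern characters,
\[\frac{\delta_j\,c_{y_j}(V_n)}{c_{y_j}(V_n)}=\sum_{i\geq 0}(2i)!\,\ch_{2i}(V_n)\,y_j^{2i+1}.\]
The integrand in theorem \ref{kummer} thus becomes
\[\Big(\sum_j\frac{\delta_j\,c_{y_j}(V_n)}{c_{y_j}(V_n)}\Big)^2\prod_jc_{y_j}(V_n).\]
The diagonal terms of the square are even in every $y_j$, and so is $\log Z_S^{\mathrm{ev}}$. Hence the part of $\log Z_S$ which is not even in every variable equals $K^2\,\mathsf O$, where
\[\mathsf O=\frac14\sum_{n\geq 1}\frac{q^n}{n^4}\sum_{i<j}\delta_i\delta_j\int_{K_n}c_{y_1}(V_n)\cdots c_{y_m}(V_n).\]
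The summand indexed by $(i,j)$ is odd in $y_i$ and $y_j$ and even in the other variables. Also $\delta_j\,y_j^k=(2n-k)\,y_j^{k+1}$. This proves the formula for the linear part.

The factors $2n-k_1$ and $2n-k_2$ are positive. So a positive answer to question \ref{q:egl} implies (ii), and it obviously implies (i).

Conversely, assume (i) and (ii). By (i), the monomials of $\mathsf A$ and $\mathsf B$ that are even in every $y_j$ have nonnegative coefficients. The series $\mathsf B$ has no other monomials. Those of $\mathsf A$ form $\mathsf O$, which has nonnegative coefficients by (ii). Therefore $\exp(K^2\mathsf A+e\mathsf B)$ has nonnegative coefficients as a series in $K^2$, $e$, $q$ and the $y_j$. This holds for every $m$, which gives a positive answer to question \ref{q:egl}.\qed

\section{Computation on an abelian surface}\label{sec:abelian}

By \eqref{eq:bkummer} and proposition \ref{prop:constants}, we have $4b_{ij}=F_{i+j+1}(2i,2j)$. Let $L$ be an ample class on $A$. The bracket $\langle\theta_k(L)\rangle^A$ vanishes for degree reasons. Hence \eqref{eq:cumulant} and proposition \ref{prop:connected} give
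\begin{equation}\label{eq:twopoint}
\int_{A^{[i+j+1]}}\theta_{2i}(L)\,\theta_{2j}(L)=4b_{ij}\int_AL^2.
\end{equation}
We compute the left side with Nakajima operators. As in \cite[Section 3]{osv}, the vanishing of the Euler class of $A$ removes all but the simplest commutators.

\subsection{Basic facts about Nakajima operators}

We follow the conventions of \cite{lehn,osv}. For $m\neq 0$ and $\alpha\in H^\ast(A)$, the operator $\q_m(\alpha)$ on $\bigoplus_nH^\ast(A^{[n]})$ changes the number of points by $m$. The adjoint of $\q_m(\alpha)$ for the Poincar\'e pairing is $(-1)^m\q_{-m}(\alpha)$, and the supercommutators are
\begin{equation}\label{eq:heis}
[\q_m(\alpha),\q_l(\beta)]=m\,\delta_{m+l,0}\int_A\alpha\beta.
\end{equation}
Let
\[\Omega=\exp(\q_1(1))\,1_{A^{[0]}}=\sum_n1_{A^{[n]}},\]
and write $\int$ for the sum of the integrals over all the $A^{[n]}$. On classes of a fixed degree, at most one $n$ contributes to this sum. From \eqref{eq:heis} and adjunction we get, for $m>0$,
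\begin{equation}\label{eq:vacuum}
\q_{-m}(\alpha)\,\Omega=-\delta_{m1}\Big(\int_A\alpha\Big)\Omega,\qquad \int\q_m(\alpha)\,v=\delta_{m1}\Big(\int_A\alpha\Big)\int v.
\end{equation}

For $\gamma\in H^{2\ast}(A)$, let $\q_{m_1}\cdots\q_{m_r}(\gamma)$ be the operator obtained by inserting the K\"unneth components of the pushforward of $\gamma$ along the small diagonal $A\to A^r$. For $r=0$ it is the scalar $\int_A\gamma$. These pushforwards obey three rules:
\begin{enumerate}
\item[(a)] integrating out one factor gives the pushforward of $\gamma$ to $A^{r-1}$;
\item[(b)] contracting one factor of the pushforward of $\gamma$ with one factor of the pushforward of $\gamma'$ gives the pushforward of $\gamma\gamma'$;
\item[(c)] contracting two factors of the pushforward of $\gamma$ gives the pushforward of $c_2(A)\gamma=0$.
\end{enumerate}
By (c) and \eqref{eq:heis}, the operator $\q_{m_1}\cdots\q_{m_r}(\gamma)$ does not depend on the order of the $m_i$. We may therefore attach an operator $P(\gamma)$ to any polynomial $P$ in commuting variables $p_m$, $m\neq 0$, by sending $p_{m_1}\cdots p_{m_r}$ to $\q_{m_1}\cdots\q_{m_r}(\gamma)$. We use the same notation for infinite sums of monomials with $\sum_im_i=0$, since only finitely many of these act nontrivially on a given $A^{[n]}$.

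Define $G_d$ by
\[G(u)=\sum_{d\geq 0}G_d\,u^d=[w^0]\,\exp\Big(u\sum_{m\neq 0}p_mw^m\Big).\]
The following result of Li, Qin and Wang is stated here for an abelian surface, in the form used in \cite[Section 3.2]{osv}.

\begin{theorem}[{\cite[Theorem 4.6]{lqw}}]\label{thm:lqw}
For $d\geq 0$ and $\alpha\in H^\ast(A)$, cup product with $\pi_\ast\big(\ch_d(\I_n)\,\alpha\big)$ is the operator $G_d(\alpha)$.
\end{theorem}

\subsection{Computing the descendents}

On $A$ we have $\Theta=1-\ch(\I_n)^\vee\ch(\I_n)$. Let $\sum_s\alpha_s\otimes\beta_s$ be the K\"unneth decomposition of the pushforward of $\gamma$ to $A^2$. Then
\[\pi_\ast\big(\ch_a(\I_n)\,\ch_b(\I_n)\,\gamma\big)=\sum_s\pi_\ast\big(\ch_a(\I_n)\alpha_s\big)\,\pi_\ast\big(\ch_b(\I_n)\beta_s\big).\]
By theorem \ref{thm:lqw}, this class acts as $(G_aG_b)(\gamma)$. Hence $\theta_k(\gamma)$ acts as $R_k(\gamma)$, where
\[R(u)=\sum_{k\geq 0}R_k\,u^{k+2}=1-G(u)G(-u).\]

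Let $p^\ast$ be the point at which $p_1=1$, $p_{-1}=-1$ and all other $p_m$ vanish.

\begin{lemma}\label{lem:wick}
For even $k,l\geq 0$,
\[\int R_k(L)\,R_l(L)\,\Omega=-\Big(\int_AL^2\Big)\sum_{m>0}m\,\frac{\partial R_k}{\partial p_{-m}}(p^\ast)\,\frac{\partial R_l}{\partial p_m}(p^\ast).\]
\end{lemma}

\begin{proof}
Use \eqref{eq:heis} to move all the operators with negative index to the right. The product becomes a sum of normally ordered terms. In each of them, some factors $\q_{-m}$ of $R_k(L)$ are contracted with factors $\q_m$ of $R_l(L)$, and each contraction has weight $-m$. By \eqref{eq:vacuum} and rule (a), applying such a term to $\Omega$ and integrating evaluates the remaining variables at $p^\ast$ and integrates the inserted classes over $A$.

The term with no contraction contains the factor $\int_AL=0$. The terms with one contraction give the stated sum, by rule (b). The terms with two or more contractions vanish, by rules (b) and (c).
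\end{proof}

Recall the Bessel series $J_m$, defined by $\exp\big(u(w-w^{-1})\big)=\sum_{m\in\ZZ}J_m(2u)\,w^m$. They satisfy
\[J_m(2u)=\sum_{r\geq 0}\frac{(-1)^ru^{m+2r}}{r!\,(m+r)!}\quad(m\geq 0),\qquad J_{-m}(z)=J_m(-z)=(-1)^mJ_m(z).\]

\begin{proposition}\label{prop:bessel}
We have
\[\sum_{i,j\geq 0}b_{ij}\,u^{2i+1}v^{2j+1}=J_0(2u)J_0(2v)\sum_{m>0\ \mathrm{odd}}m\,J_m(2u)J_m(2v).\]
\end{proposition}

\begin{proof}
At $p^\ast$ we have $G(u)=J_0(2u)$ and $\partial G(u)/\partial p_m=uJ_{-m}(2u)$. Therefore
\[\frac{\partial R(u)}{\partial p_m}(p^\ast)=-uJ_0(2u)\big(J_{-m}(2u)-J_{-m}(-2u)\big).\]
This vanishes for even $m$. For odd $m>0$ it gives
\[\frac{\partial R(u)}{\partial p_{\pm m}}(p^\ast)=\pm 2u\,J_0(2u)J_m(2u).\]
Substitute this in lemma \ref{lem:wick}, compare with \eqref{eq:twopoint}, and divide by $4uv\int_AL^2$.
\end{proof}

\subsection{Proof of theorem \ref{main}}

By Vandermonde's identity, the coefficient of $u^{m+2r}$ in $J_0(2u)J_m(2u)$ is
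\[\frac{(-1)^r}{r!\,(m+r)!}\sum_a\binom ra\binom{m+r}{a}=\frac{(-1)^r}{(m+2r)!}\binom{m+2r}{r}^2.\]
Apply this in proposition \ref{prop:bessel}, with $m=2l+1$ and with $r=i-l$ and $r=j-l$. The result is \eqref{eq:squares}. Substituting \eqref{eq:squares} in \eqref{eq:gauss} gives the formula for $Z_S^{\mathrm{odd}}$.

To prove \eqref{eq:hilbert} we use the recurrences
\[2mJ_m(z)=z\big(J_{m-1}(z)+J_{m+1}(z)\big),\qquad 2J_m'(z)=J_{m-1}(z)-J_{m+1}(z).\]
They imply
\[\frac{d}{d\rho}\Big(mJ_m(\rho u)J_m(\rho v)\Big)=\frac{\rho uv}{2}\Big(J_{m-1}(\rho u)J_{m-1}(\rho v)-J_{m+1}(\rho u)J_{m+1}(\rho v)\Big).\]
The sum over odd $m>0$ telescopes as a formal power series. Integrating from $\rho=0$ to $\rho=2$ and putting $s=\rho^2/4$, we obtain from proposition \ref{prop:bessel}
\[\sum_{i,j\geq 0}b_{ij}\,u^{2i}v^{2j}=J_0(2u)J_0(2v)\int_0^1J_0(2u\sqrt s)\,J_0(2v\sqrt s)\,ds.\]
Taking coefficients,
\[b_{ij}=\int_0^1f_i(s)f_j(s)\,ds,\qquad\text{where}\quad f_i(s)=\frac{(-1)^i}{i!^2}\sum_{a=0}^i\binom ia^2s^a.\]
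This is \eqref{eq:hilbert}. The polynomial $f_i$ has degree exactly $i$, so $f_0,\ldots,f_N$ are linearly independent. Their Gram matrix $(b_{ij})_{0\leq i,j\leq N}$ is therefore positive definite. It is congruent to the Hilbert matrix $\big(1/(a+b+1)\big)_{0\leq a,b\leq N}$, which is the Gram matrix of $1,s,\ldots,s^N$.\qed

\subsection{Proof of corollary \ref{cor:free}}

By theorem \ref{main}, there is a nondegenerate centered real Gaussian vector $(X_1,X_3,\ldots,X_{2n+1})$ with $\mathbb E[X_{2i+1}X_{2j+1}]=b_{ij}$. For a partition $\mu$ of $n$ into $\ell(\mu)$ odd parts, put $\ch_\mu=\prod_r\ch_{\mu_r}$ and $X_\mu=\prod_rX_{\mu_r}$. Comparing \eqref{eq:gauss} with the moment generating function of this vector gives
\[\int_{S^{[n]}}\ch_\mu\,\ch_\nu=(K^2)^{(\ell(\mu)+\ell(\nu))/2}\;\mathbb E[X_\mu X_\nu].\]
A nondegenerate Gaussian vector has a density, so the monomials $X_\mu$ are linearly independent random variables. The matrix $\big(\mathbb E[X_\mu X_\nu]\big)$ is thus positive definite.

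Since $\ell(\mu)\equiv n\pmod 2$, we may rescale $\ch_\mu$ by the rational number $(K^2)^{(n-\ell(\mu))/2}$. The intersection matrix then becomes $(K^2)^n\big(\mathbb E[X_\mu X_\nu]\big)$, which is definite. In particular the classes $\ch_\mu$ are linearly independent. Finally, a nontrivial relation of degree $d<n$ would give one of degree $n$ after multiplication by $\ch_1^{\,n-d}$.\qed

\end{document}
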